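\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Lem}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Prop]{Definition}
\newtheorem{Problem}[Prop]{Problem}
\theoremstyle{remark}
\newtheorem{Rem}[Prop]{Remark}

\numberwithin{equation}{section}
\DeclareMathOperator{\cat}{cat}
\newcommand{\KU}{\widetilde{KU}{}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathcal H}

\begin{document}

\title{Homotopy equivalences and Hawaiian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hawaiian group, Whitehead theorem, shape, Lusternik--Schnirelmann category}
\subjclass[2020]{55P55, 55Q52, 55M30, 54F15}

\begin{abstract}
The Hawaiian groups of a pointed space are defined like its homotopy groups, with the sphere replaced by a sequence of spheres shrinking to a point. In the infinite-dimensional Hawaiian group the dimensions of these spheres are unbounded. Karimov and Repov\v s asked whether a map between one-point compactifications of connected polyhedra must be a homotopy equivalence if it induces an isomorphism of that group. We answer this in the negative. There are continuum many Peano continua of pairwise different shapes, each the one-point compactification of a contractible polyhedron, all of whose Hawaiian groups are trivial. The spheres may be replaced by any family of compact polyhedra of bounded Lusternik--Schnirelmann category. The bound cannot be dropped: we prove that shrinking sequences of arbitrary compact polyhedra detect contractibility of such compactifications. The examples come from towers of finite complexes whose bonding maps vanish on the homotopy groups of all dimensions at once, and whose limits have nonzero $K$-theory.
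\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Whitehead's theorem says that spheres suffice to recognize homotopy equivalences between connected CW complexes. For spaces with bad local structure this is false, and one needs test objects which see what happens near a point.

\begin{Def}\label{wedge}
Let $(Z_i,z_i)$, $i\ge 1$, be pointed compact polyhedra. Their {\bf shrinking wedge} $W$ is the subspace of $\prod_i Z_i$ formed by the points having at most one coordinate different from the base point. It is pointed by $w=(z_i)$.

If all $Z_i$ are $n$-spheres, then the set of pointed homotopy classes of maps $(W,w)\to (Y,y)$ is the {\bf $n$-dimensional Hawaiian group} $\HH_n(Y,y)$. If the $Z_i$ are spheres and each dimension occurs infinitely often, then it is the {\bf infinite-dimensional Hawaiian group} $\HH_\infty(Y,y)$.
\end{Def}

These groups are due to Karimov and Repov\v s \cite{KR1}, \cite{KR2}. Our results apply to every shrinking wedge of spheres, so the convention on how often a dimension occurs in $\HH_\infty$ will not matter.

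The simplest spaces to try them on are one-point compactifications of polyhedra, as those have at most one bad point. In \cite{KR2} such a compactification is constructed which is not contractible, although its homotopy groups, its classical homology and cohomology groups, and its groups $\HH_n$ for finite $n$ are trivial. That left $\HH_\infty$ as the candidate for a Whitehead theorem.

\begin{Problem}[{\cite[Problem 5.3]{KR2}}]\label{KRproblem}
Let $P$ and $P^*$ be one-point compactifications of connected polyhedra by points $\theta$ and $\theta^*$. Suppose $f:(P,\theta)\to (P^*,\theta^*)$ induces an isomorphism of infinite-dimensional Hawaiian groups. Must $f$ be a homotopy equivalence?
\end{Problem}

We show that the answer is negative (see \ref{answer}). Our main result, \ref{main}, gives more: there is a noncontractible $P$ such that every pointed map to $P$ from a shrinking wedge of compact polyhedra of bounded Lusternik--Schnirelmann category is null-homotopic. In the other direction, \ref{detect} shows that $P$ is contractible if this holds for all shrinking wedges of compact polyhedra. Our examples are infinite-dimensional, and we do not treat the finite-dimensional Problems 5.1 and 5.2 of \cite{KR2}.

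The failure of Whitehead's theorem in infinite-dimensional shape theory is classical. Kahn \cite{Ka} gave a continuum of nontrivial shape which is a limit of complexes of increasing connectivity. Towers of the self-maps of Moore spaces found by Adams \cite{Ad} were used by Taylor \cite{Ta}, and further counterexamples are in \cite{DK} and \cite{EH}. Increasing connectivity kills the homotopy groups one dimension at a time. For \ref{KRproblem} a single bonding map has to kill all dimensions together, and the tower of Adams maps does not do that (see \ref{adamsfails}).

To achieve it we combine Adams maps with a classical fact about category: a map which is constant on the fat wedge of a product is invisible to spaces of small category (see \cite{BG} and \cite{CLOT}). Each bonding map of our tower is a product of maps of that kind, and the number of factors doubles at each step. $K$-theory shows that the composites stay essential. This is done in Section 3. Section 4 passes from towers to compactified telescopes, Section 5 solves \ref{KRproblem}, and Section 6 contains the positive result.

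\section{Review of shrinking wedges and category}

By a {\bf polyhedron} we mean the space of a countable, locally finite simplicial complex. Base points of compact polyhedra are vertices, and $I=[0,1]$. A sequence of maps with values in $Y$ {\bf converges to} $y\in Y$ if each neighborhood of $y$ contains the images of all but finitely many of them.

Let $W$ be the shrinking wedge of the $Z_i$. A subset of $W$ is a neighborhood of $w$ exactly when it contains almost all $Z_i$ and meets each $Z_i$ in a neighborhood of $z_i$. This gives the following description.

\begin{Prop}\label{sequences}
Pointed maps $W\to (Y,y)$ are the same as sequences of pointed maps $Z_i\to Y$ converging to $y$. Pointed homotopies of such maps are the same as sequences of pointed homotopies $Z_i\times I\to Y$ converging to $y$.
\end{Prop}

Replacing each $Z_i$ by a pointed homotopy equivalent space does not change the pointed homotopy type of $W$. So finite CW complexes may be allowed in \ref{wedge}.

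\begin{Rem}\label{free}
Suppose $Z$ is a pointed compact polyhedron and $Y$ is path-connected. If a pointed map $Z\to Y$ is freely null-homotopic, then it is null-homotopic as a pointed map. Indeed, free homotopy classes are the orbits of $\pi_1(Y)$ on pointed classes, and that action fixes the class of the constant map (see \cite[Section 4.A]{Ha}).
\end{Rem}

\begin{Prop}\label{criterion}
Let $\mathcal C$ be a class of pointed compact polyhedra and let $(Y,y)$ be a pointed metric space. Assume the following, all maps and homotopies being pointed:

a. Every map from a member of $\mathcal C$ to $Y$ is null-homotopic.

b. Each neighborhood $U$ of $y$ contains a neighborhood $V$ of $y$ such that every map from a member of $\mathcal C$ to $V$ is null-homotopic in $U$.

Then every pointed map from a shrinking wedge of members of $\mathcal C$ to $(Y,y)$ is null-homotopic.
\end{Prop}

\begin{proof}
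Choose a basis $Y=V_0\supset V_1\supset\cdots$ of neighborhoods of $y$ so that b) holds for each pair $U=V_{r-1}$, $V=V_r$. Let $\varphi_i:Z_i\to Y$ converge to $y$, and let $r(i)$ be the largest $r\le i$ with $\varphi_i(Z_i)\subset V_r$. Then $r(i)\to\infty$. Contract $\varphi_i$ in $V_{r(i)-1}$ if $r(i)\geq 1$, and in $Y$ otherwise. These homotopies converge to $y$, so \ref{sequences} applies.
\end{proof}

\begin{Def}
The {\bf Lusternik--Schnirelmann category} $\cat Z$ is the least $n$ such that $Z$ is the union of $n+1$ open sets, each of them contractible in $Z$.
\end{Def}

Thus every sphere has category $1$. The next lemma is the standard fat wedge argument (see \cite[Chapter 1]{CLOT}). We include its proof.

\begin{Lem}\label{fat}
Let $Y_1,\dots,Y_r$ be path-connected pointed spaces. Suppose $g:Y_1\times\dots\times Y_r\to Y$ takes the value $*$ whenever at least one coordinate is the base point. If $Z$ is normal and $\cat Z<r$, then $g\circ\varphi$ is null-homotopic for every map $\varphi:Z\to Y_1\times\dots\times Y_r$.
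\end{Lem}

\begin{proof}
Cover $Z$ by open sets $O_1,\dots,O_r$ which are contractible in $Z$. Pick closed sets $F_i\subset O_i$ covering $Z$, and functions $\alpha_i:Z\to I$ with support in $O_i$ which equal $1$ on $F_i$. Let $\varphi_i$ be the $i$-th coordinate of $\varphi$. There is a homotopy $h_i:O_i\times I\to Y_i$ from $\varphi_i|O_i$ to the constant map at the base point. Deform $\varphi_i$ by $(z,t)\mapsto h_i(z,t\alpha_i(z))$ on $O_i$, leaving it unchanged elsewhere. After these deformations the $i$-th coordinate is the base point on $F_i$. As the $F_i$ cover $Z$, the composition with $g$ is then constant.
\end{proof}

We write $\KU^*$ for reduced complex $K$-theory of compact spaces. It takes inverse limits of compacta to direct limits, and it is a shape invariant. For $\KU^1$, which is the case we need, this follows from $\KU^1(Y)=\varinjlim_N [Y,U(N)]$ and the fact that $U(N)$ is a compact ANR (see \cite[Chapter I, \S5]{MS}).

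\section{Towers of products of Moore spaces}

Fix an odd prime $p$ and put $q=2(p-1)$. For $n\ge 4$ let $M^n=S^{n-1}\cup_p e^n$. This space is $(n-2)$-connected, and its suspension is $M^{n+1}$. Let $c:M^n\to S^n$ be the map collapsing $S^{n-1}$. If $n$ is even and $\beta_n$ generates $\KU^0(S^n)$, then $\KU^0(M^n)$ is cyclic of order $p$ with generator $u_n=c^*\beta_n$.

The only deep result we use is the following.

\begin{Thm}[{Adams \cite[Theorem 1.7]{Ad}}]\label{adams}
For every sufficiently large even $n$ there is a pointed map $A:M^{n+q}\to M^n$ inducing an isomorphism on $\KU^0$.
\end{Thm}

Adams gives such a map for one even $n$, and double suspension gives the larger ones. Fix a positive multiple $N$ of $q$ such that \ref{adams} holds for all even $n\ge N$, and put $n_j=N+jq$.

\begin{Rem}\label{adamsfails}
No composite $M^{n+sq}\to M^n$ of these maps is null-homotopic on the bottom sphere. Otherwise it would factor through $S^{n+sq}$. It would then kill the torsion element $u_n$, because $\KU^0(S^{n+sq})$ is torsion-free. Hence every composite is nonzero on some homotopy group.
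\end{Rem}

\begin{Lem}\label{power}
If $n\ge 4$ is even and $r\ge 1$, then the external product $u_n\times\dots\times u_n\in\KU^0((M^n)^r)$ has order $p$.
\end{Lem}

\begin{proof}
We have $\pi_n(M^n)\cong \ZZ/p\otimes\ZZ/2=0$. So restriction to the bottom sphere embeds the group $[M^n,M^n]$ of pointed homotopy classes in $\pi_{n-1}(M^n)\cong\ZZ/p$. Thus $p$ times the identity of $M^n$ is null-homotopic, and $p$ annihilates $\KU^*(Y\wedge M^n)$ for every finite pointed complex $Y$.

Let $Y_r$ be the smash product of $r$ copies of $M^n$, and let $y_r\in\KU^0(Y_r)$ be the product of $r$ copies of $u_n$. Smashing the cofibration $M^n\to S^n\xrightarrow{p}S^n$ with $Y_r$ gives an exact sequence
\[
\KU^0(Y_r\wedge S^n)\xrightarrow{\ p\ }\KU^0(Y_r\wedge S^n)\xrightarrow{(1\wedge c)^*}\KU^0(Y_{r+1}).
\]
The first map is zero, so the second is injective. It sends $y_r\wedge\beta_n$ to $y_{r+1}$. By Bott periodicity and induction, $y_r\neq 0$ for all $r$. The collapse $(M^n)^r\to Y_r$ has a right homotopy inverse after one suspension, so it is injective on $\KU^0$. It takes $y_r$ to $u_n\times\dots\times u_n$.
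\end{proof}

\begin{Lem}\label{mu}
For each $j\ge0$ there is a map
\[
\mu_j:M^{n_{j+1}}\times M^{n_{j+1}}\to M^{n_j}
\]
with the following properties:

1. $\mu_j(x,x')=*$ if $x=*$ or $x'=*$.

2. $\mu_j^*(u_{n_j})=\lambda_j\,(u_{n_{j+1}}\times u_{n_{j+1}})$ for an integer $\lambda_j$ prime to $p$.
\end{Lem}

\begin{proof}
Put $n=n_j$ and $m=n_{j+1}$. Since $2m-n$ is a positive multiple of $q$, a composite of the maps in \ref{adams} gives $B:M^{2m}\to M^n$ inducing an isomorphism on $\KU^0$. Define $\mu_j$ as
\[
M^m\times M^m\longrightarrow M^m\wedge M^m\xrightarrow{1\wedge c}M^m\wedge S^m\simeq M^{2m}\xrightarrow{\ B\ }M^n .
\]
Then 1) is clear. Both $B^*u_n$ and $u_m\wedge\beta_m$ generate $\KU^0(M^{2m})\cong\ZZ/p$, and $u_m\wedge\beta_m$ pulls back to $u_m\times u_m$. That proves 2).
\end{proof}

By a {\bf tower} $X$ we mean a sequence of pointed spaces $X_j$, $j\geq 0$, with pointed bonding maps $b_j:X_{j+1}\to X_j$. The composite $X_{j+k}\to X_j$ is denoted by $b^{j+k}_j$.

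\begin{Thm}\label{tower}
For each set $S$ of odd primes there is a tower $X$ of finite CW complexes, with $X_0$ a point, which has the following properties:

1. $X_j$ is $j$-connected.

2. If $Z$ is normal and $\cat Z<2^k$, then $b^{j+k}_j\circ\varphi$ is null-homotopic for all $j$ and all $\varphi:Z\to X_{j+k}$.

3. $\varinjlim\KU^0(X_j)$ is a torsion group, and it has an element of prime order $p$ if and only if $p\in S$.
\end{Thm}

\begin{proof}
We first work with a single odd prime $p$. Put
\[
T_j=(M^{n_j})^{2^j},\qquad t_j=\mu_j\times\dots\times\mu_j:T_{j+1}\to T_j ,
\]
where $t_j$ has $2^j$ factors and the coordinates of $T_{j+1}$ are grouped in consecutive pairs. The space $T_j$ is $j$-connected because $n_j-2\ge j$.

Each coordinate of the composite $T_{j+k}\to T_j$ depends on a block of $2^k$ coordinates of $T_{j+k}$. By part 1) of \ref{mu} and induction on $k$, its value is the base point whenever one coordinate in that block is the base point. If $\cat Z<2^k$, then \ref{fat} shows that each coordinate of a composite $Z\to T_{j+k}\to T_j$ is null-homotopic. Hence so is the composite itself.

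Let $v_j\in\KU^0(T_j)$ be the external product of $2^j$ copies of $u_{n_j}$. It has order $p$ by \ref{power}. Part 2) of \ref{mu} gives
\[
t_j^*(v_j)=\lambda_j^{2^j}\,v_{j+1}.
\]
So the image of $v_j$ in every $\KU^0(T_{j+k})$ has order $p$.

Now write $T_j(p)$ for the space just constructed, and put
\[
X_j=\prod_{p\in S,\ p\le j}T_j(p),
\]
an empty product being a point. The map $b_j$ is $t_j$ on each factor with $p\le j$, and it forgets the factor with $p=j+1$ if there is one. Properties 1) and 2) hold because they hold in each factor.

The reduced integral homology of $X_j$ is finite, and its order involves only primes from $S$. By the Atiyah--Hirzebruch spectral sequence the same is true of $\KU^0(X_j)$. If $p\in S$ and $j\ge p$, then the projection $X_j\to T_j(p)$ has a section, so it is injective on $\KU^0$. These projections commute with the bonding maps. Therefore $v_j$ gives an element of order $p$ in the direct limit, which proves 3).
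\end{proof}

Spheres have category less than $2$, so we get the following.

\begin{Cor}\label{totalgroup}
There is a continuum of nontrivial shape which is the limit of a tower of finite complexes in which every bonding map induces the zero homomorphism on $\bigoplus_{n\ge1}\pi_n$.
\end{Cor}

\begin{Rem}
The bound $2^k$ in \ref{tower} reflects a general fact due to Strom \cite{St}: the essential category weight of a composite is at least the product of the weights. For our tower the direct argument above is enough.
\end{Rem}

\section{Compactified telescopes}

In this section $X$ is a tower of finite CW complexes such that $X_0$ is a point and $X_j$ is $j$-connected. We recall the telescope construction (compare \cite{EH}), in a form which produces a polyhedron.

Replace each $X_j$ by a compact polyhedron of the same pointed homotopy type. Proceeding by induction on $j$, subdivide $X_{j+1}$, replace $b_j$ by a pointed simplicial approximation, and let $L_j$ be its simplicial mapping cylinder (see \cite[Section 2.C]{Ha}). Then $L_j$ is a finite simplicial complex containing $X_j$ and a subdivision of $X_{j+1}$ as disjoint subcomplexes. That subdivision is used in the next step. The complex $L_j$ deformation retracts onto $X_j$, and the retraction restricted to $X_{j+1}$ is homotopic to $b_j$. Also, $L_j$ contains an edge joining the base points of $X_j$ and $X_{j+1}$.

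\begin{Def}\label{telescope}
The {\bf telescope} $K$ of $X$ is the polyhedron obtained by gluing each $L_j$ to $L_{j+1}$ along $X_{j+1}$. The {\bf compactified telescope} is the one-point compactification $P=K\cup\{\theta\}$. We put
\[
K_j=\bigcup_{i\ge j}L_i,\qquad U_j=K_j\cup\{\theta\},\qquad C_j=\bigcup_{i<j}L_i .
\]
The edges joining the base points form a ray $R\subset K$, and $R_j=R\cap K_j$ is a subray of it.
\end{Def}

The inclusion $X_j\to K_j$ is a homotopy equivalence. Under these equivalences the inclusion $K_{j+k}\to K_j$ corresponds to $b^{j+k}_j$. In particular $K=K_0$ is contractible, and so is each $C_j$ with $j\geq1$.

The sets $U_j$ form a basis of neighborhoods of $\theta$. They are path-connected, since $R_j\cup\{\theta\}$ is an arc. So $P$ is a Peano continuum.

The next lemma shows that, for maps from compact polyhedra, the point $\theta$ adds nothing to the tower.

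\begin{Lem}\label{pushoff}
If $Z$ is a compact polyhedron, then every map $\varphi:Z\to U_i$ is homotopic in $U_i$ to a map with values in $K_i$.
\end{Lem}

\begin{proof}
Let $n=\dim Z$ and $F=\varphi^{-1}(\theta)$. The open set $O=Z\setminus F$ has a locally finite triangulation of dimension at most $n$. For a simplex $\sigma$ of $O$ let $j(\sigma)$ be the largest $j$ with $\varphi(\sigma)\subset K_j$. It exists because $\varphi(\sigma)$ is a compact subset of $K$. Clearly $j(\sigma)\ge i$, and $j(\tau)\ge j(\sigma)$ if $\tau$ is a face of $\sigma$. Moreover,
\begin{equation}\label{finite}
\text{for each $m$, only finitely many $\sigma$ satisfy $j(\sigma)<m$,}
\end{equation}
because each such $\sigma$ meets the compact subset $\varphi^{-1}(C_m)$ of $O$.

For $j\ge n$ the pair $(K_j,R_j)$ is $n$-connected, as $K_j$ is $j$-connected and $R_j$ is contractible. We construct a homotopy $H:O\times I\to K$ starting at $\varphi|O$ such that, for every simplex $\sigma$,

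a. $H(\sigma\times I)\subset K_{j(\sigma)}$,

b. $H(\sigma\times\{1\})\subset R_{j(\sigma)}$ if $j(\sigma)\ge n$.

Suppose $H$ has been defined over the proper faces of $\sigma$. It is then given on the disk $D=\sigma\times\{0\}\cup\partial\sigma\times I$, and it maps $D$ to $K_{j(\sigma)}$. If $j(\sigma)<n$, extend $H$ by a retraction of $\sigma\times I$ onto $D$. If $j(\sigma)\ge n$, then b) applies to all proper faces of $\sigma$, so the boundary of $D$ is mapped to $R_{j(\sigma)}$. Since $(K_{j(\sigma)},R_{j(\sigma)})$ is $n$-connected and $\dim D\le n$, there is an extension satisfying a) and b).

Extend $H$ to $Z\times I$ by sending $F\times I$ to $\theta$. This extension is continuous. Indeed, by \eqref{finite} the simplices with $j(\sigma)<m$ have compact union. Its complement in $Z$ is a neighborhood of $F$, and by a) that neighborhood stays in $U_m$ during the whole homotopy. Also by a), $H$ takes its values in $U_i$.

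Let $\psi$ be the end of $H$. By b) and \eqref{finite}, $\psi(Z)$ lies in the union of $R_i\cup\{\theta\}$ and a compact subset of $K_i$. So, for some $l>i$,
\[
\psi(Z)\subset (L_i\cup\dots\cup L_{l-1})\cup (R_l\cup\{\theta\}).
\]
The arc $R_l\cup\{\theta\}$ meets $L_i\cup\dots\cup L_{l-1}$ only in its initial point. Shrinking the arc to that point deforms $\psi$ in $U_i$ to a map with values in $K_i$.
\end{proof}

Cohomology, on the other hand, does see the end of the telescope.

\begin{Prop}\label{cohomology}
There is an isomorphism $\KU^1(P)\cong\varinjlim\KU^0(X_j)$. The reduced \v Cech cohomology of $P$ vanishes for all coefficient groups.
\end{Prop}

\begin{proof}
For $j\geq 1$ the quotient $Q_j=P/U_j$ is the finite complex
\[
Q_j=C_j/X_j=C_{j+1}/L_j .
\]
The natural map $P\to\varprojlim Q_j$ is a continuous bijection of compacta, hence a homeomorphism. As $C_j$ is contractible, the connecting homomorphism $\KU^0(X_j)\to\KU^1(Q_j)$ is an isomorphism. Apply its naturality to the inclusions of pairs
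\[
(C_j,X_j)\subset (C_{j+1},L_j)\supset (C_{j+1},X_{j+1}).
\]
It follows that $b_j^*$ corresponds to the homomorphism induced by the projection $Q_{j+1}\to Q_j$. Passing to the limit proves the first statement.

The same argument identifies reduced \v Cech cohomology of $P$ in degree $r+1$ with $\varinjlim\widetilde H^r(X_j)$. That limit is zero because $X_j$ is $j$-connected.
\end{proof}

\section{The problem of Karimov and Repov\v s}

For a set $S$ of odd primes let $K(S)$ and $P(S)$ be the telescope and the compactified telescope of the tower in \ref{tower}. If $S$ is empty, then $K(S)$ is a ray and $P(S)$ is an arc.

\begin{Thm}\label{main}
For each set $S$ of odd primes, $P(S)$ is a Peano continuum and is the one-point compactification of a contractible polyhedron. It has the following properties:

1. Let $W$ be a shrinking wedge of compact polyhedra $Z_i$ such that $\sup_i\cat Z_i<\infty$. For every $x\in P(S)$, each pointed map $(W,w)\to (P(S),x)$ is null-homotopic. In particular, all the groups $\HH_n(P(S),x)$ and $\HH_\infty(P(S),x)$ are trivial.

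2. The homotopy groups, the reduced singular homology, and the reduced \v Cech cohomology of $P(S)$ are trivial.

3. $\KU^1(P(S))$ has an element of prime order $p$ if and only if $p\in S$.
\end{Thm}

\begin{proof}
We use the notation of \ref{telescope}. By \ref{pushoff}, every map from a compact polyhedron to $P=U_0$ is homotopic to a map into the contractible space $K$. So it is null-homotopic. In view of \ref{free}, this proves Condition a) of \ref{criterion} at every point and for every class $\mathcal C$. It also shows that the homotopy groups of $P$ are trivial, and hence so is its reduced singular homology. The rest of 2) and all of 3) follow from \ref{cohomology} and \ref{tower}.

To prove 1), choose $k$ with $\cat Z_i<2^k$ for all $i$, and let $\mathcal C$ consist of the $Z_i$. It remains to check Condition b) of \ref{criterion}.

Case 1: $x\in K$. Then $x$ has arbitrarily small neighborhoods which contract to $x$ keeping $x$ fixed.

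Case 2: $x=\theta$. Given $j$, consider a pointed map $\varphi:Z_i\to U_{j+k}$. By \ref{pushoff} it is homotopic in $U_{j+k}$ to a map into $K_{j+k}$. The inclusion $K_{j+k}\to K_j$ corresponds to $b^{j+k}_j$, so that map is null-homotopic in $K_j$ by part 2) of \ref{tower}. Thus $\varphi$ is freely null-homotopic in $U_j$. By \ref{free} it is null-homotopic in $U_j$ as a pointed map. As the $U_j$ form a basis at $\theta$, Condition b) holds.
\end{proof}

\begin{Cor}\label{answer}
The answer to \ref{KRproblem} is negative. If $S\ne S'$, then every pointed map $(P(S),\theta)\to(P(S'),\theta)$ induces isomorphisms of $\HH_\infty$ and of all $\HH_n$, while $P(S)$ and $P(S')$ have different shapes. In particular, if $S$ is nonempty, then $P(S)$ is not contractible.
\end{Cor}

\begin{proof}
The Hawaiian groups on both sides are trivial by part 1) of \ref{main}. By part 3) the shape invariant $\KU^1$ distinguishes the two spaces, so they are not homotopy equivalent. For the last statement take $S'=\emptyset$.
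\end{proof}

In proper homotopy theory the role of shrinking wedges is played by the strings of spheres of E.~M.~Brown \cite{Br}. The same polyhedra show that allowing unbounded dimensions in a string does not yield a Whitehead theorem either.

\begin{Cor}\label{proper}
Let $S$ be nonempty, and let $B$ be obtained from $[0,\infty)$ by attaching a sphere of arbitrary positive dimension at each integer. Every proper map $B\to K(S)$ is properly homotopic, relative to $[0,\infty)$, to a map which is constant on each sphere. However, $K(S)$ is not properly homotopy equivalent to a ray.
\end{Cor}

\begin{proof}
Let $j(i)$ be the largest $j$ such that the $i$-th sphere is mapped into $K_j$. Properness gives $j(i)\to\infty$. By \ref{tower} and \ref{free}, that sphere contracts relative to its base point in $K_{j(i)-1}$, or in $K$ if $j(i)=0$. Together these contractions form a proper homotopy.

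A proper homotopy equivalence extends to a homotopy equivalence of one-point compactifications. So the second statement follows from \ref{answer}.
\end{proof}

\section{Detecting contractibility}

We now show that the bound on category in \ref{main} cannot be omitted, for $P(S)$ or for any other noncontractible compactification of this kind.

\begin{Thm}\label{detect}
Let $P=K\cup\{\theta\}$ be the one-point compactification of a connected noncompact polyhedron. The following conditions are equivalent:

1. $P$ contracts to $\theta$ by a homotopy keeping $\theta$ fixed.

2. Every pointed map from a shrinking wedge of compact polyhedra to $(P,\theta)$ is null-homotopic.
\end{Thm}

\begin{proof}
Only 2)$\implies$1) needs an argument. Fix a vertex of $K$, and let $\rho(v)$ be the number of edges in a shortest edge path from it to the vertex $v$. For $j\geq0$ let $E_j$ be the full subcomplex spanned by the vertices with $\rho=j$. Let $D_j$ be the full subcomplex spanned by the vertices with $\rho\in\{j,j+1\}$. The $D_j$ are finite and they cover $K$. They satisfy $D_j\cap D_{j+1}=E_{j+1}$, and $D_i\cap D_j=\emptyset$ if $|i-j|\ge2$. Their inclusions into $P$ converge to $\theta$.

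Consequently, homotopies $D_j\times I\to P$ which agree over the $E_j$ and converge to $\theta$ define a homotopy $P\times I\to P$ keeping $\theta$ fixed. We use this twice.

Step 1. Add a disjoint base point to $E_j$ and send it to $\theta$. By 2) and \ref{sequences}, there are homotopies $h_j:E_j\times I\to P$ from the inclusion to the constant map at $\theta$, and they converge to $\theta$. Using a retraction of $D_j\times I$ onto
\[
D_j\times\{0\}\cup(E_j\cup E_{j+1})\times I,
\]
extend $h_j$ and $h_{j+1}$ to a homotopy of the inclusion of $D_j$. Its image lies in
\[
D_j\cup h_j(E_j\times I)\cup h_{j+1}(E_{j+1}\times I),
\]
so these extensions converge to $\theta$ as well. Thus the identity of $P$ is homotopic, relative to $\theta$, to a map $g$ which sends every $E_j$ to $\theta$.

Step 2. The map $g$ induces pointed maps $D_j/(E_j\cup E_{j+1})\to P$. Their domains are finite CW complexes, and they converge to $\theta$ because $g$ is continuous. By 2) and \ref{sequences} they have pointed null-homotopies converging to $\theta$. These give homotopies of the maps $g|D_j$ which are constant at $\theta$ over $E_j\cup E_{j+1}$. Hence $g$ is null-homotopic relative to $\theta$.
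\end{proof}

\begin{Rem}
One test space is enough in Condition 2). There are only countably many pointed compact polyhedra up to homeomorphism. Take a shrinking wedge in which each of them occurs infinitely often. Every other shrinking wedge is a pointed retract of this one.
\end{Rem}

\begin{Cor}
If $S$ is nonempty, then $P(S)$ is not locally contractible at $\theta$. Nevertheless, each neighborhood $U$ of $\theta$ contains a neighborhood $V$ such that all maps of spheres of all dimensions into $V$ are null-homotopic in $U$.
\end{Cor}

\begin{proof}
The second statement is Case 2 in the proof of \ref{main}, with $k=1$. Suppose $P(S)$ is locally contractible at $\theta$. Then, using \ref{free}, both conditions of \ref{criterion} hold for the class of all pointed compact polyhedra. So $P(S)$ is contractible by \ref{detect}, contrary to \ref{answer}.
\end{proof}

Our examples are recognized by their shape, and \ref{detect} concerns maps to a point only. This leaves two questions.

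\begin{Problem}
Let $P$ be the one-point compactification of a connected polyhedron. Is $P$ contractible if it has trivial shape and $\HH_\infty(P,\theta)$ is trivial?
\end{Problem}

\begin{Problem}
Let $f:(P,\theta)\to(P^*,\theta^*)$ be a map of one-point compactifications of connected polyhedra. Suppose that, for every shrinking wedge $W$ of compact polyhedra, $f$ induces a bijection on pointed homotopy classes of maps from $W$. Is $f$ a homotopy equivalence?
\end{Problem}

\end{document}
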